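\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{8pt}{8pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\renewcommand{\H}{\mathbb H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calD}{\mathcal D}
\newcommand{\calP}{\mathcal P}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
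\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf Meromorphic functions and complex subvarieties\\[2mm]
in the twistor family of an $SL(n,\H)$-manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
A hypercomplex manifold carries a 2-sphere of complex structures. Abasheva and
Verbitsky conjectured that, if the manifold is compact and its Obata holonomy
lies in $SL(n,\H)$, then all but countably many of these complex structures have
algebraic dimension zero and only trianalytic subvarieties. We prove the first
assertion for every such manifold which has no non-zero exact $SU(2)$-invariant
2-form. In particular, it holds unless a dense open subset is foliated by proper
hypercomplex submanifolds. No special metric and no homogeneity is assumed. The
proof rests on a vanishing theorem for the Novikov cohomology attached to a
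section of a flat line bundle. We also show that the second assertion is false:
there is an abelian hypercomplex nilmanifold of real dimension 12 which contains
non-trianalytic complex tori for every induced complex structure. This
contradicts a theorem of Abasheva and Verbitsky, and we locate the gap in its proof.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Generic fibers of the twistor family}

A {\bf hypercomplex manifold} is a manifold $M$ with three integrable complex
structures $I,J,K$ such that $IJ=-JI=K$. Each point $L$ of the sphere
\[ S=\{L\in\H\ |\ L^2=-1\} \]
then defines a complex manifold $M_L$. A subset of $M$ which is complex analytic
in every $M_L$ is called {\bf trianalytic}. For a compact complex manifold $X$, we
write $a(X)$ for the {\bf algebraic dimension}, the transcendence degree of the
field of meromorphic functions. Our hypercomplex manifolds are connected.

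When $M$ is compact and hyperk\"ahler, most of the manifolds $M_L$ are very far
from algebraic. Outside a countable set of $L$, one has $a(M_L)=0$ by Fujiki
\cite{Fu3}, and all complex subvarieties of $M_L$ are trianalytic by Verbitsky
\cite{Ve}. Both statements fail for the Hopf manifold $(\H^n\setminus 0)/\Z$, where
each $M_L$ is an elliptic bundle over $\C P^{2n-1}$.

\subsection{Manifolds with holonomy in $SL(n,\H)$}

A hypercomplex manifold of real dimension $4n$ has a unique torsion-free
connection $\nabla$ preserving $I,J,K$, the {\bf Obata connection}. We call $M$ an
{\bf $SL(n,\H)$-manifold} if the holonomy of $\nabla$ is contained in $SL(n,\H)$.
Then every $M_L$ has a parallel, hence holomorphic, volume form. This excludes
the Hopf manifolds, and Abasheva and Verbitsky proposed that it restores the
hyperk\"ahler picture.\footnote{Statements of \cite{AV} are numbered as in the
first arXiv version.}

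\begin{conjecture}[{\cite[Conjecture 1.6]{AV}}]\label{conj}
Let $M$ be a compact $SL(n,\H)$-manifold. For all but countably many $L\in S$,
\begin{description}
\item[(i)] $a(M_L)=0$;
\item[(ii)] every complex subvariety of $M_L$ is trianalytic.
\end{description}
\end{conjecture}

Earlier results on this problem use a special metric or a group structure.
Soldatenkov and Verbitsky \cite{SV} assume that $M$ has an HKT metric, that is, a
hyper-Hermitian metric with $\partial(\omega_J+\sqrt{-1}\,\omega_K)=0$. They prove (i),
and (ii) in codimensions 1 and 2. Pipitone Federico \cite{PF} applies this to
twistor spaces with a K\"ahler fiber. Abasheva and Verbitsky
\cite[Theorem 1.8]{AV} prove (i) for nilmanifolds, starting from the description of
their meromorphic functions in \cite{FGV}. They also state (ii) for abelian
hypercomplex nilmanifolds \cite[Theorems 1.9 and 5.2]{AV}. Gorginyan \cite{Go}
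excludes curves in the generic fibers for nilmanifolds with $\H$-solvable Lie algebra.

\subsection{Algebraic dimension and subvarieties: main results}

A 2-form on $M$ is {\bf $SU(2)$-invariant} if it has type $(1,1)$ for every $L\in S$.
Our main theorem needs less than the holonomy condition.

\begin{theorem}\label{main}
Let $M$ be a compact hypercomplex manifold such that $M_L$ has a non-zero
holomorphic form of top degree for infinitely many $L$; for instance, an
$SL(n,\H)$-manifold. Then at least one of the following holds.
\begin{description}
\item[(a)] $a(M_L)=0$ for all but countably many $L\in S$.
\item[(b)] $M$ carries a non-zero exact $SU(2)$-invariant real 2-form. Its kernel
foliates a dense open subset of $M$ by hypercomplex submanifolds of positive
dimension and positive codimension.
\end{description}
\end{theorem}

\noindent{\bf Proof:} Section \ref{sec_proof}. \qed

\begin{corollary}\label{cor}
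Conjecture \ref{conj} (i) holds for a compact $SL(n,\H)$-manifold $M$ under any one of
the following assumptions.
\begin{enumerate}
\item Every exact $SU(2)$-invariant 2-form on $M$ is zero.
\item No dense open subset of $M$ is foliated by hypercomplex submanifolds of
positive dimension and codimension.
\item At some point $x\in M$, the curvature $R$ of the Obata connection satisfies
$R(W,W)W\not\subset W$ for every quaternionic subspace $0\ne W\subsetneq T_xM$.
\end{enumerate}
\end{corollary}

The third assumption concerns one tensor at one point, and a general curvature
tensor satisfies it (Remark \ref{generic}). The first holds for hyperk\"ahler
manifolds, and also for manifolds with no HKT metric (Example \ref{bundles}).
Alternative (b) does occur, so we do not prove (i) in full. What remains open
is the case of manifolds foliated as in (b).

Part (ii) of the conjecture, on the other hand, is false.

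\begin{theorem}\label{counter}
There is an abelian hypercomplex nilmanifold $M$ of real dimension 12 with the
following property. For every $L\in S$, the manifold $M_L$ contains 2-dimensional
complex tori which are not complex analytic for any $L'\ne\pm L$, and the union
of these tori is dense in $M$.
\end{theorem}

\noindent{\bf Proof:} Section \ref{sec_counter}. \qed

\medskip

Such a manifold has an HKT metric \cite{DF} and holonomy in $SL(3,\H)$ \cite{BDV}.
So the theorem of \cite{SV} does not extend to codimension 4, and the
trianalyticity assertion of \cite[Theorem 5.2]{AV} is incorrect
(see Remark \ref{gap}).

\medskip

We now outline the proof of Theorem \ref{main}. Suppose that (a) fails. In
Section \ref{sec_div} we show that the volume of a divisor, suitably measured, is a
pluriharmonic function on the space of all divisors in all the $M_L$. The
components of this space are therefore compact. It follows that the polar
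divisor of a meromorphic function $f$ on some $M_{L_0}$ lies in a divisor of the
twistor space which contains no fiber. After adding the conjugate divisor, the Ward transform
turns its equation into a family of sections $s_L$ of a real line bundle with
connection on $M$. The curvature is exact and $SU(2)$-invariant. If it is
non-zero, we get (b).

Otherwise the bundle is flat, and $\phi_L=d\log s_L$ is a closed $(1,0)$-form whose
periods do not depend on $L$. The local system with sections $s_{L_0}^\tau$, where $\tau$
is a formal parameter, has no cohomology on a Zariski open set once $\tau$ is
inverted. The reason is that the residues of $\phi_{L_0}$ all have the same sign,
so the local monodromies of the direct images under $f$ cannot multiply to 1.
But a holomorphic top form on $M_L$ is killed by $\phi_L$, so its class extends to
all orders in $\tau$. Together these facts force the top forms of $M_{L_0}$ and $M_L$
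to be orthogonal for the intersection pairing when $L$ is near $L_0$
(Section \ref{sec_flat}). Analytic continuation to $L=-L_0$ gives
$\int\Phi\wedge\bar\Phi=0$ for a non-zero holomorphic top form $\Phi$, which is absurd.

\section{Preliminaries}

Except in Section \ref{sec_flat}, $M$ denotes a compact hypercomplex manifold of real
dimension $4n$.

\subsection{The twistor space and the Ward transform}

We refer to \cite{Sa,KV} for the following facts. The {\bf twistor space}
$Z=M\times S$ is a complex manifold. The projection $\pi\colon Z\to S\cong\C P^1$ is
holomorphic with fibers $M_L$, and the {\bf twistor lines} $\{x\}\times S$ are
holomorphic sections of $\pi$. The involution $\sigma(x,L)=(x,-L)$ is
antiholomorphic. The spaces $T^{0,1}_xM_L$ form a holomorphic subbundle
$\calO(-1)^{2n}$ of the trivial bundle over $S$ with fiber $T_xM\otimes\C$.

Let $P$ be a complex line bundle on $M$ with a connection, not necessarily
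unitary, whose curvature is $SU(2)$-invariant. The $(0,1)$-part of the pulled back
connection is a holomorphic structure on the pullback of $P$ to $Z$. The
{\bf Ward transform} \cite{Wa,KV} inverts this construction.

\begin{proposition}\label{ward}
Every holomorphic line bundle $\calP$ on $Z$ of degree zero on the twistor lines
arises in this way.
\end{proposition}

Indeed, put $P_x=H^0(\{x\}\times S,\calP)$. Apply $\bar\partial$ to a section of $P$,
viewed as a section of $\calP$. Along each twistor line the result is a holomorphic
section of $(T^{0,1}_xM_L)^*\otimes P_x$, that is, an element of
$T^*_xM\otimes P_x$. This defines the connection. The same construction works
holomorphically on the space of sections of $\pi$ near the twistor lines. This space
is a complexification of $M$, so the curvature is real analytic.

\subsection{Exact $SU(2)$-invariant forms}

\begin{lemma}\label{foliation}
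Let $\Theta\ne0$ be an exact, real analytic, $SU(2)$-invariant real 2-form on $M$. On a
dense open set, $\ker\Theta$ is tangent to a foliation by hypercomplex submanifolds
of positive dimension and codimension. At every point $x\in M$ there is a
quaternionic subspace $0\ne W\subsetneq T_xM$ with $R(W,W)W\subset W$.
\end{lemma}

\begin{proof}
Fix a hyper-Hermitian metric. Then $\Theta_x$ corresponds to a skew-Hermitian
$\H$-linear operator, which can be diagonalized. Thus $\Theta_x=\sum\Theta_j$, where the
$\Theta_j$ are anti-self-dual forms on $n$ orthogonal quaternionic lines. Hence
$(-1)^n\Theta^{2n}\ge0$ everywhere. By Stokes' formula $\Theta^{2n}=0$.

On the dense open set where $\Theta$ has maximal rank, its kernel $W$ is therefore a
non-zero proper quaternionic subbundle. It is integrable because $d\Theta=0$. The
second fundamental form $h(u,v)=\nabla_uv \bmod W$ is symmetric, and
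$\H$-linear in $v$, hence also in $u$. So $h(Iu,Jv)$ equals both $IJh(u,v)$ and
$JIh(u,v)$, and $h=0$. This gives $R(W,W)W\subset W$ on a dense set. Compactness of
the Grassmannians gives such a subspace at the remaining points.
\end{proof}

\begin{remark}\label{generic}
Write $T_xM\otimes\C=E\otimes\C^2$. The curvature of an $SL(n,\H)$-manifold is a real
trace-free tensor in $S^3E^*\otimes E$ \cite{Sa}. For a subspace $E'\subset E$ of
dimension $2k$ with $0<k<n$, the condition $R(S^3E')\subset E'$ has codimension
$\binom{2k+2}{3}(2n-2k)$. This exceeds the dimension $2k(2n-2k)$ of the
Grassmannian. So a general tensor satisfies the third assumption of Corollary \ref{cor}.
\end{remark}

\begin{example}\label{bundles}
On a compact hyperk\"ahler manifold, a closed $SU(2)$-invariant 2-form is primitive,
hence harmonic. So it vanishes if it is exact.

More generally, let $M\to B$ be a principal bundle over a compact hyperk\"ahler
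manifold, whose group is a hypercomplex torus $T$. Assume that the action
$T\times M\to M$ and the projection are holomorphic for all $L$. Then $M$ satisfies the
first assumption of Corollary \ref{cor} if and only if the span of the Chern
classes in $H^2(B,\R)$ contains no non-zero $SU(2)$-invariant class.

Since this span is the kernel of $H^2(B,\R)\to H^2(M,\R)$, it suffices to check that
an $SU(2)$-invariant form $\Theta=d\nu$ descends to $B$. It vanishes on the orbits,
which are hyperk\"ahler. For a $T$-invariant vector field $Y$, the forms
$\Theta(\cdot,Y)$ and $\Theta(I\cdot,Y)=-\Theta(\cdot,IY)$ are then closed on each orbit,
hence translation invariant. For $\xi\in\operatorname{Lie}T$, let $c_\xi\colon B\to\R$ be the
average of $\nu(\xi)$ over the orbits. Averaging gives $\Theta(\xi,Y)=-dc_\xi(Y)$. Thus
$c_\xi+\sqrt{-1}\,c_{I\xi}$ is holomorphic on $B_I$, hence constant, and $\Theta(\xi,\cdot)=0$.

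For instance, the product of a quaternionic Heisenberg nilmanifold with a circle is such
a bundle, with Chern classes spanning $\langle\omega_I,\omega_J,\omega_K\rangle$. It satisfies
the assumption. It has no HKT metric, since it is not abelian \cite{BDV}.
\end{example}

\subsection{The space of divisors}\label{douady}

Let $\Div$ be the relative Douady space of effective divisors for $\pi$. Its points
are pairs $(L,D)$, where $D$ is an effective divisor on $M_L$. We write
$\pi\colon\Div\to S$ for the projection, and use the following standard facts.
\begin{itemize}
\item $\Div$ has countably many irreducible components \cite{Fu2}.
\item The Zariski tangent space at $(L,D)$ to the fiber over $L$ is $H^0(D,\calO_D(D))$.
\item Let $\mathcal S\subset\Div$ be an irreducible closed analytic subset. The volume of
$D$ for a Hermitian metric on $Z$ is a continuous and proper function on
$\mathcal S$ (\cite{Bi,Fu1}).
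\end{itemize}

\section{Divisors in the twistor family}\label{sec_div}

In an arbitrary family of compact complex manifolds, the components of the space
of divisors need not be proper over the base \cite{FP}. Barlet \cite{Ba} uses
Gauduchon metrics to prove compactness under additional hypotheses. We follow
this idea. In the twistor family no additional hypothesis is needed.

\subsection{The degree is pluriharmonic}

Fix a hyper-Hermitian metric $g$ on $M$, with local orthonormal frames $e_j$. For a
2-form $F$ and $A\in\Im\H\otimes\C$, put
\[ \Lambda_AF=\tfrac12\sum_j F(e_j,Ae_j). \]
For $A=L\in S$ this is the usual contraction with $\omega_L$. Since $\nabla$ is
torsion-free and preserves $L$, every 1-form $\nu$ satisfies
\begin{equation}\label{trace}
\Lambda_L\,d(\nu\circ L)=-\tr_g\nabla\nu .
\end{equation}
The right hand side is independent of $L$. The operator $u\mapsto\tr_g\nabla du$ is
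elliptic and kills constants. By Gauduchon's argument \cite{Ga}, there is a smooth
positive volume form $\mu$ with $\int_M(\tr_g\nabla du)\,\mu=0$ for all functions $u$.

\begin{definition}
The {\bf degree} of an effective divisor $D\subset M_L$ is
$\deg(L,D)=\int_M\Lambda_L[D]\;\mu$, where $[D]$ is the current of integration.
\end{definition}

This is the volume of $D$ for a fixed metric conformal to $g$. By \eqref{trace} and
the Poincar\'e--Lelong formula,
\begin{equation}\label{PL}
2\pi\deg(L,D)=\int_M\Lambda_L(\sqrt{-1}\,F)\,\mu,
\end{equation}
where $F$ is the Chern curvature of any Hermitian metric on $\calO(D)$.

\begin{lemma}\label{harmonic}
Let $b\mapsto(L_b,D_b)$ be a holomorphic map from a disc $\Delta$ to $\Div$. Then
$\deg(L_b,D_b)$ is a harmonic function of $b$.
\end{lemma}

\begin{proof}
We work near $b=0$ and shrink $\Delta$ when needed. The divisors $D_b$ define a
holomorphic line bundle on $Z\times_S\Delta=M\times\Delta$. As a smooth bundle, it is
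the pullback of a line bundle $P$ on $M$. Solving a $\bar\partial$-equation in the
variable $b$, we make this identification holomorphic along every disc
$\{x\}\times\Delta$.

Fix a Hermitian metric on $P$ and a unitary connection $\nabla^P$. The holomorphic
structure on $\calO(D_b)$ is $(\nabla^P)^{0,1}+\alpha_b$, where $\alpha_b$ is a linear form
on $T^{0,1}M_{L_b}$. By integrability, $\alpha_b$ depends holomorphically on $b$.
Extend $\alpha_b$ by zero on the fixed complement $T^{1,0}M_{L_0}$. We get complex
1-forms $\nu_b$ on $M$, holomorphic in $b$. The curvature $F_b$ of $\nabla^P+\nu_b$ is
holomorphic in $b$, and its $(0,2)$-part with respect to $L_b$ is zero.

The Chern connection of $\calO(D_b)$ is
\[ \nabla^P+\nu_b^{0,1}-\overline{\nu_b^{0,1}}
=\nabla^P+\sqrt{-1}\,\big(\Im\nu_b+(\Re\nu_b)\circ L_b\big). \]
So \eqref{trace} and \eqref{PL} give
\begin{equation}\label{degformula}
2\pi\deg(L_b,D_b)=\Re\int_M\big(\sqrt{-1}\,\Lambda_{L_b}F_b+\tr_g\nabla\nu_b\big)\,\mu .
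\end{equation}
It remains to see that $\Lambda_{L_b}F_b$ is holomorphic in $b$.

In $\Im\H\otimes\C\cong\mathfrak{sl}_2(\C)$, the elements acting on $T^{0,1}M_L$ as
$-\sqrt{-1}$ form an affine line $L+\mathfrak n_L$. This line depends holomorphically
on $L$, because $T^{0,1}M_L$ does. An element $A\in\mathfrak n_L$ kills $T^{0,1}M_L$ and
has image in $T^{0,1}M_L$. Since $g$ pairs $T^{1,0}$ with $T^{0,1}$, the function
$\Lambda_AF$ depends only on the $(0,2)$-part of $F$. Choose
$A_b\in L_b+\mathfrak n_{L_b}$ holomorphic in $b$. Then
$\Lambda_{L_b}F_b=\Lambda_{A_b}F_b$, which is holomorphic in $b$.
\end{proof}

\begin{corollary}\label{compact}
Every irreducible closed analytic subset $\mathcal S\subset\Div$ is compact.
\end{corollary}

\begin{proof}
The degree is non-negative, continuous and proper on $\mathcal S$, so it attains its
minimum. It is pluriharmonic on a resolution of $\mathcal S$ by Lemma \ref{harmonic},
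hence constant. A space with a constant proper function is compact.
\end{proof}

\subsection{Extending a polar divisor to the twistor space}

\begin{proposition}\label{extension}
Suppose that $a(M_L)>0$ for uncountably many $L$. Then there are a point
$L_0\in S$, a non-constant meromorphic function $f$ on $M_{L_0}$, and an effective
divisor $\calD\subset Z$ which contains the polar set of $f$ and contains no fiber of $\pi$.
\end{proposition}

\begin{proof}
For each of these $L$, choose a non-constant meromorphic function on $M_L$ and let
$D_L$ be its reduced polar divisor. Some component of $\Div$ contains uncountably
many of the points $(L,D_L)$. Among the irreducible closed analytic subsets with
this property, choose one, $\mathcal S$, of minimal dimension. It is compact by
Corollary \ref{compact}, and $\pi$ is not constant on it. By minimality, one of our
points $b=(L_0,D)$ is a smooth point of $\mathcal S$ at which $\pi|_{\mathcal S}$ is a
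submersion. Put
\[ V=\ker d_b(\pi|_{\mathcal S})\subset H^0(D,\calO_D(D)),\qquad k=\dim V. \]

For $x\in M$, let $H_x=\{(L,D')\in\mathcal S\ |\ x\in D'\}$. The twistor line through $x$
is a holomorphic section of $\pi$, and $H_x$ is the pullback of the universal divisor
along it. So $H_x$ is the zero set of a holomorphic section of a line bundle on
$\mathcal S$. If $x\in D$, the derivative of this section at $b$ in the direction $v\in V$
is $v(x)$.

Since $D$ is reduced, there are points $x_1,\dots,x_k\in D$ such that the evaluations
at these points form a basis of $V^*$. Near $b$, the compact analytic set
$H_{x_1}\cap\dots\cap H_{x_k}$ (equal to $\mathcal S$ if $k=0$) is then a smooth curve on which $\pi$
is not constant. Let $C$ be its irreducible component through $b$. The map
$C\to S$ is finite. Hence the union of the divisors parametrized by $C$ is a
hypersurface $\calD\subset Z$ which contains $D$ and contains no fiber.
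\end{proof}

\section{Sections of flat line bundles}\label{sec_flat}

This section does not involve hypercomplex geometry. Let $X$ be a compact
connected complex manifold of dimension $m$, and let $\nu$ be a closed 1-form on $X$.
We call a smooth function $s\colon X\to\C$ {\bf $\nu$-holomorphic} if $ds+s\nu$ has type
$(1,0)$. In other words, $s$ is a holomorphic section of the flat line bundle with
connection $d+\nu$. If locally $\nu=d\rho$, this means that $e^\rho s$ is holomorphic.

\begin{theorem}\label{isotropy}
Let $s\not\equiv0$ be a $\nu$-holomorphic function which vanishes on the polar set of
a non-constant meromorphic function $f$ on $X$. Then there is $\varepsilon>0$ with the
following property. Let $X'$ be a second complex structure on the same smooth
manifold, admitting a $\nu$-holomorphic function $s'$ with $\sup|s'-s|<\varepsilon$. Then
\[ \int_X\Phi\wedge\Phi'=0 \]
for all holomorphic $m$-forms $\Phi$ on $X$ and $\Phi'$ on $X'$.
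\end{theorem}

\subsection{Vanishing of Novikov cohomology}

We keep $s$ and $f$ as in Theorem \ref{isotropy}. The form
\[ \phi=\frac{ds}{s}+\nu \]
is closed and holomorphic where $s\ne0$.

Choose a smooth modification of $X$, isomorphic over $\{s\ne0\}$, on which $f$ becomes
a holomorphic map to $\C P^1$ and $\{s=0\}$ becomes a simple normal crossing divisor.
Choose a finite set $\Sigma\subset\C P^1$ which contains $\infty$, the critical values of
$f$, and the critical values of the restrictions of $f$ to the strata of this divisor.
After further blow-ups over $\Sigma$, we get a modification $\hat X\to X$ such that
\[ D=\{s=0\}\cup f^{-1}(\Sigma)\subset\hat X \]
has simple normal crossings. Put $U=\hat X\setminus D$, and let $j\colon U\to\hat X$ be the
inclusion. Then $U$ is also an open subset of $X$, it has the homotopy type of a
finite complex, and $f\colon U\to\C P^1\setminus\Sigma$ is a locally trivial fibration.

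The form $\phi$ has logarithmic poles along $D$. Its residue along a component $E$ is
the vanishing order $e_E$ of $s$. The fiber $f^{-1}(\infty)$ maps into the polar set of
$f$, so
\begin{equation}\label{signs}
e_E\ge0\ \text{ for all }E,\qquad e_E>0\ \text{ for all }E\subset f^{-1}(\infty).
\end{equation}

Let $\calL$ be the rank one local system of $\C[[\tau]]$-modules on $U$ whose monodromy
along a loop $\gamma$ is $\exp(\tau\int_\gamma\phi)$. Let $\K$ be an algebraic closure of
$\C((\tau))$, and put $\calL_\K=\calL\otimes\K$. The cohomology of $\calL_\K$ is a version of
the Novikov cohomology of the class $[\phi]$ (see \cite{Fa}).

\begin{proposition}\label{novikov}
$H^*(U,\calL_\K)=0$.
\end{proposition}

\begin{proof}
By the Leray spectral sequence, it suffices to show that each local system
$\mathcal V=R^qf_*\calL_\K$ on $\C P^1\setminus\Sigma$ is zero. For $t\in\Sigma$, let $T_t$ be its
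monodromy along a small positive loop around $t$.

{\bf Step 1:} We claim that for each eigenvalue $\lambda$ of $T_t$ there is a component
$E$ of $f^{-1}(t)$, with multiplicity $m_E$ in this fiber, such that
\begin{equation}\label{eigen}
\lambda^{m_E}=\exp(2\pi\sqrt{-1}\,e_E\tau).
\end{equation}
This is the classical argument for quasi-unipotence of monodromy (compare \cite{La}),
with twisted coefficients.

Let $\Delta^*$ be a small punctured disc around $t$, and let $\mathcal N$ be the rank one
$\K$-local system on $\Delta^*$ with monodromy $\lambda^{-1}$. Then
$H^0(\Delta^*,\mathcal V\otimes\mathcal N)\ne0$. The Leray spectral sequence over $\Delta^*$ has only two
columns, so
\begin{equation}\label{nonzero}
H^q\big(U\cap f^{-1}(\Delta^*),\,\calL_\K\otimes f^*\mathcal N\big)\ne0 .
\end{equation}
This group does not change when the disc shrinks. Since $f\colon\hat X\to\C P^1$ is
proper, it is the hypercohomology of the restriction of
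$Rj_*(\calL_\K\otimes f^*\mathcal N)$ to $f^{-1}(t)$.

The monodromy of $\calL_\K\otimes f^*\mathcal N$ around $E$ is
$\lambda^{-m_E}\exp(2\pi\sqrt{-1}\,e_E\tau)$. Suppose that it differs from 1 for every
component $E$ of $f^{-1}(t)$. Near a point of this fiber, $U$ is a product of discs and
punctured discs, and the monodromy is non-trivial on at least one factor. By the
K\"unneth formula, all stalks of $Rj_*(\calL_\K\otimes f^*\mathcal N)$ on $f^{-1}(t)$ vanish.
This contradicts \eqref{nonzero} and proves \eqref{eigen}.

{\bf Step 2:} Let $N>0$ be a common multiple of all the $m_E$. By \eqref{eigen} and
\eqref{signs},
\[ (\det T_t)^N=\exp(2\pi\sqrt{-1}\,c_t\tau) \]
with integers $c_t\ge0$, and $c_\infty\ge\operatorname{rk}\mathcal V$. The loops around the points
of $\Sigma$ add up to zero in $H_1(\C P^1\setminus\Sigma)$, so $\prod_t\det T_t=1$. Since $\tau$ is a
formal variable, $\sum_t c_t=0$. Therefore $\operatorname{rk}\mathcal V=0$.
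\end{proof}

For $k\ge1$, put $A_k=\C[\tau]/\tau^k$ and $\calL_k=\calL\otimes A_k$. Thus $\calL_k$ is the sheaf of
$A_k$-valued functions killed by $d-\tau\phi$. Its $A_k$-dual $\calL_k^*$ is the sheaf of
those killed by $d+\tau\phi$.

\begin{corollary}\label{torsion}
There is $r\ge0$ such that $\tau^rH^*(U,\calL_k)=0$ for all $k$.
\end{corollary}

\begin{proof}
A finite cell structure on a space homotopy equivalent to $U$ gives a bounded complex
$C^*$ of finitely generated free $\C[[\tau]]$-modules such that $C^*\otimes A_k$ computes
$H^*(U,\calL_k)$. By Proposition \ref{novikov}, the complex $C^*\otimes\C((\tau))$ is
acyclic, so it has a contracting homotopy. Clearing denominators, we see that
multiplication by some $\tau^r$ is homotopic to zero on $C^*$.
\end{proof}

\subsection{Holomorphic top forms are orthogonal}

{\bf Proof of Theorem \ref{isotropy}.} Take $r$ as in Corollary \ref{torsion}, and put
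$k=r+1$. We lift the classes of $\Phi$ and $\Phi'$ to cohomology with coefficients in
$\calL_k^*$ and $\calL_k$, and pair the lifts.

\medskip

{\bf Step 1:} The complex $\Omega^\bullet_{\hat X}(\log D)(-D)$ with differential $d$ is a
resolution of $j_!\C_U$ (\cite{De,EV}). Since $\phi$ is closed and logarithmic, we may form
the complex
\[ \big(\Omega^\bullet_{\hat X}(\log D)(-D)\otimes A_k,\ d+\tau\phi\big). \]
The graded pieces of its $\tau$-adic filtration are copies of the untwisted complex.
So it is exact at the points of $D$, and it is a resolution of $j_!\calL_k^*$. Its last
term is $\Omega^m_{\hat X}\otimes A_k$. Hence the pullback of $\Phi$ to $\hat X$ defines a class
\[ \alpha\in H^m_c(U,\calL_k^*). \]
The reduction of $\alpha$ modulo $\tau$ lies in $H^m_c(U,\C)$. Its image in
$H^m(\hat X,\C)$ is the de Rham class of $\Phi$.

\medskip

{\bf Step 2:} Choose a relatively compact open subset $U'\subset U$ whose inclusion is a
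homotopy equivalence, and put $\varepsilon=\inf_{U'}|s|>0$. On $U'$ we have
$|s'/s-1|<1$, so the function $u=\log(s'/s)$ is well defined. The form
\[ \phi+du=\frac{ds'}{s'}+\nu \]
has type $(1,0)$ on $X'$, so its product with $\Phi'$ is zero. Also $d\Phi'=0$. Therefore
\[ (d-\tau\phi)\big(e^{-\tau u}\Phi'\big)=-\tau e^{-\tau u}(du+\phi)\wedge\Phi'=0 . \]
This gives a class
\[ \beta\in H^m(U',\calL_k)=H^m(U,\calL_k), \]
whose reduction modulo $\tau$ is the restriction of $[\Phi']$ to $U$.

\medskip

{\bf Step 3:} Cup product and integration give an $A_k$-bilinear pairing
\[ H^m_c(U,\calL_k^*)\times H^m(U,\calL_k)\longrightarrow A_k . \]
By Steps 1 and 2, the constant term of $\langle\alpha,\beta\rangle$ is $\int_X\Phi\wedge\Phi'$. By
Corollary \ref{torsion}, $\tau^r\langle\alpha,\beta\rangle=0$ in $\C[\tau]/\tau^{r+1}$. So the constant
term is zero. \qed

\section{Algebraic dimension of the generic fiber: the proof}\label{sec_proof}

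Assume that alternative (a) of Theorem \ref{main} fails. In {\bf Step 1} we construct an
exact $SU(2)$-invariant form $d\nu$. In {\bf Step 2} we choose a holomorphic family of
top forms. In {\bf Step 3} we use this family to show that $d\nu\ne0$.

\medskip

{\bf Proof of Theorem \ref{main}. Step 1:} Take $L_0$, $f$ and $\calD$ as in Proposition
\ref{extension}, and let $\ell$ be the degree of $\calO(\calD)$ on the twistor lines. By
Proposition \ref{ward}, the bundle $\calO(\calD)\otimes\pi^*\calO(-\ell)$ comes from a line
bundle with connection $P$ on $M$. Pulling back by $\sigma$ and conjugating, we see that
$\calO(\sigma\calD)\otimes\pi^*\calO(-\ell)$ comes from $\bar P$. Hence
\[ \calO(\calD+\sigma\calD)\otimes\pi^*\calO(-2\ell) \]
comes from $P\otimes\bar P$. A Hermitian metric on $P$ trivializes $P\otimes\bar P$, and in this
trivialization the connection is $d+\nu$ for a real 1-form $\nu$. Its curvature $d\nu$ is
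$SU(2)$-invariant and real analytic.

Trivialize $\calO(2\ell)$ on a disc $\Delta\subset S$ around $L_0$. The equation of
$\calD+\sigma\calD$ becomes a smooth family of functions $s_L\colon M\to\C$, $L\in\Delta$, such that
$ds_L+s_L\nu$ has type $(1,0)$ on $M_L$. The function $s_{L_0}$ vanishes on the polar set
of $f$. It is not identically zero, because $\calD+\sigma\calD$ contains no fiber.

\medskip

{\bf Step 2:} By the hypothesis and Grauert's theorem, $\pi_*K_{Z/S}$ is a non-zero
vector bundle on $S$. Since $S$ is a curve, its fiber at $L_0$ injects into
$H^0(M_{L_0},\Omega^{2n})$. Fix $q\in S\setminus\{\pm L_0\}$. The bundle is trivial on
$S\setminus\{q\}$, so it has a section $\Phi$ there with $\Phi_{L_0}\ne0$.

Regard each $\Phi_L$ as a complex $2n$-form on $M$. These forms depend holomorphically on
$L$, because local holomorphic coordinates on $Z$ are holomorphic along the twistor
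lines. Put
\[ \Phi'_L=\overline{\Phi_{-L}},\qquad L\in S\setminus\{-q\}. \]
This is a closed $(2n,0)$-form on $M_L$, hence a holomorphic one. It also depends
holomorphically on $L$, since $L\mapsto-L$ is antiholomorphic. So
\[ Q(L)=\int_M\Phi_{L_0}\wedge\Phi'_L \]
is a holomorphic function on $S\setminus\{-q\}$, and
\begin{equation}\label{positive}
Q(-L_0)=\int_M\Phi_{L_0}\wedge\overline{\Phi_{L_0}}\ne0 .
\end{equation}

\medskip

{\bf Step 3:} Suppose that $d\nu=0$. For $L$ close to $L_0$, apply Theorem \ref{isotropy}
with $X=M_{L_0}$, $s=s_{L_0}$, $X'=M_L$ and $s'=s_L$. It shows that $Q$ vanishes near
$L_0$, hence identically. This contradicts \eqref{positive}. So $d\nu\ne0$, and
Lemma \ref{foliation} gives alternative (b). \qed

\medskip

{\bf Proof of Corollary \ref{cor}.} If Conjecture \ref{conj} (i) fails for $M$, the proof
above produces a form $d\nu$ to which Lemma \ref{foliation} applies. This contradicts
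each of the three assumptions. \qed

\section{Non-trianalytic tori in an abelian hypercomplex nilmanifold}\label{sec_counter}

\subsection{The nilmanifold}

Write quaternions as $v=v_1+jv_2$ with $v_1,v_2\in\C=\R+\R i$. Let
\[ B(w,v)=\bar w_1v_1+\bar w_2v_2\in\C\subset\H . \]
This is the $\C$-component of the quaternion $\bar wv$. Hence
\begin{equation}\label{Binv}
B(Lw,Lv)=B(w,v)\qquad\text{for all }L\in S.
\end{equation}
Let $G$ be $\H^3$ with the product
\[ (v,w,z)(v',w',z')=\big(v+v',\ w+w',\ z+z'+B(w,v')\big). \]
This is a 2-step nilpotent group. The points with coordinates in
$\Z+\Z i+\Z j+\Z k$ form a cocompact lattice $\Gamma$. Put $M=\Gamma\backslash G$.

The $\H$-valued forms
\[ dv,\qquad dw,\qquad \theta=dz-B(w,dv) \]
are left-invariant, and identify each tangent space with $\H^3$. Let $L\in S$ act on
$\H^3$ by left multiplication. By \eqref{Binv}, $d\theta$ has type $(1,1)$ for every $L$. So
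the differentials of all left-invariant 1-forms have type $(1,1)$. This says that $L$
is integrable and that the left-invariant $(1,0)$-vector fields commute. Thus $M$ is an
{\bf abelian hypercomplex nilmanifold}, of real dimension 12.

\subsection{The tori}

{\bf Proof of Theorem \ref{counter}. Step 1:} Let $A\colon\H\to\H$ be an $\R$-linear map
whose matrix in the basis $1,i,j,k$ is rational, and let $w,z\in\H$. The set
\[ \{(v,\ w,\ z+Av)\ |\ v\in\H\}\subset G \]
is the right translate by $(0,w,z)$ of the rational abelian subgroup
$\{(v,0,Av)\}$. Its image $Y(A,w,z)\subset M$ is therefore a compact embedded real 4-torus.
In the coframe $(dv,dw,\theta)$, its tangent space at each point is
\[ \{(v,0,Cv)\ |\ v\in\H\},\qquad\text{where } Cv=Av-B(w,v). \]
So $Y(A,w,z)$ is a complex submanifold of $M_L$ exactly when $C$ commutes with left
multiplication by $L$. In this case the coordinate $v$ identifies it with the quotient
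of $(\H,L)$ by a lattice.

\medskip

{\bf Step 2:} Write $L=ia+jb$ with $a\in\R$ and $b\in\C$. Then
\[ Lv=(iav_1-\bar bv_2)+j(bv_1-iav_2). \]
If $b\ne0$, choose
\[ Av=jv_1,\qquad \bar w_1=-2ia/b,\qquad \bar w_2=\bar b/b . \]
Then
\[ Cv=\frac{2iav_1-\bar bv_2}{b}+jv_1=(Lv+v\,ia)\,b^{-1}. \]
If $b=0$, that is, $L=\pm i$, choose $Av=Lv$ and $w=0$, so that $Cv=Lv$.

Left and right multiplications commute. So in both cases $C$ commutes with
$L'\in S$ if and only if $LL'=L'L$, that is, $L'=\pm L$. Thus $Y(A,w,z)$ is a complex torus
in $M_L$, and it is not complex analytic in $M_{L'}$ for $L'\ne\pm L$.

\medskip

{\bf Step 3:} For a quaternion $u$ with rational coordinates, replacing $(A,w)$ by
$(A+B(u,\cdot),\,w+u)$ keeps $A$ rational and does not change $C$. Since $z$ is arbitrary,
these tori pass through all points whose second coordinate differs from $w$ by a
rational quaternion. Such points are dense in $M$. \qed

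\begin{remark}\label{gap}
The proof of \cite[Theorem 5.2]{AV} removes a countable set of complex structures for
each rational quaternionic subalgebra of $\operatorname{Lie}G$. In its Step 3, the induction
hypothesis is then applied to an arbitrary translate of the corresponding
sub-nilmanifold. But right translations do not preserve the hypercomplex
structure. In our example, the translates $\{w=\mathrm{const}\}$ are hypercomplex 8-tori whose
periods vary with $w$. Each has only countably many exceptional complex structures,
yet these sets cover $S$ as $w$ varies. The tori $Y(A,w,z)$ are locally homogeneous, so the
example does not contradict that part of the statement. Nor does it affect
\cite[Theorem 1.8]{AV} on algebraic dimension.
\end{remark}

\end{document}
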